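\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exact noise threshold of matrix--vector methods\\ for aligning correlated Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power iteration, Krylov filters and approximate message passing all look at their input through matrix--vector products. We determine how much noise this whole class of methods can tolerate when it has to recover the permutation $\Pi$ from $A$ and $\Pi^T(A+\sigma H)\Pi$, where $A$ and $H$ are independent $N\times N$ GOE matrices. Products may be chosen adaptively by an arbitrary procedure. Each is delivered with relative error at most $N^{-c}$.

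We prove a zero-one law at $\sigma_0=\sqrt{1/\alpha-1}\approx1.398$, where $\alpha\approx 0.338$ is Otter's tree-counting constant. For $\sigma<\sigma_0$, polylogarithmically many products suffice to recover almost all of $\Pi$, in time $N^2(\log N)^{O(1)}$. For $\sigma\ge\sigma_0$ and $c$ small enough in terms of $\sigma$ and $\epsilon$, no algorithm using $N^{1/2-\epsilon}$ products matches more than $N^{\epsilon}$ vertices, whatever its computing power. The exponent $1/2$ is optimal. We also find the exact threshold for every fixed number of known correspondences. It shows that $(1+o(1))\sigma^2\log\sigma^2$ of them are necessary and sufficient for large $\sigma$. The lower bounds rest on no hardness conjecture.
\end{abstract}

\section{Introduction}

\subsubsection*{The alignment problem and its fast solvers}
Given two weighted graphs that are noisy, relabeled copies of each other, graph alignment asks for the hidden vertex correspondence. For Gaussian weights, maximum likelihood amounts to maximizing $\langle A,PBP^T\rangle$ over permutation matrices $P$. This succeeds up to a noise level $\sigma$ of order $\sqrt{N/\log N}$ \cite{Gan22,WXY22}, but it is a quadratic assignment problem.

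Ganassali, Lelarge and Massouli\'e \cite{GLM} studied the opposite extreme, a method chosen for its speed. Their algorithm \emph{EIG1} sorts the entries of the two leading eigenvectors, and they showed that it breaks down at $\sigma= N^{-7/6+o(1)}$. Their result leaves open how much of this fragility is the price of speed. We answer this question for all methods that use a moderate number of matrix--vector products.

\subsubsection*{Related work}
The spectral method \emph{GRAMPA} \cite{FMWX} tolerates $\sigma$ of order $1/\log N$. The Birkhoff relaxation is known to succeed up to $\sigma=N^{-1/2+o(1)}$ \cite{MVVW}. Constant noise has been reached in two ways.

The first is to count trees. For Erd\H{o}s--R\'enyi graphs with edge correlation $\rho$, this works in polynomial time when $\rho^2$ exceeds Otter's constant $\alpha$ \cite{MWXY}, and in time $N^{2+o(1)}$ for sparse graphs \cite{CWY}. Ganassali, Massouli\'e and Semerjian \cite{GMS} showed that $\alpha$ is the limit of correlation tests between Galton--Watson trees of large degree.

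The second is to guess a few correct pairs, called seeds. Ding and Li \cite{DL} align Gaussian matrices at any fixed correlation in time $N^{2+o(1)}$ given sufficiently many seeds, and enumerate all guesses otherwise; see also \cite{HJLL}. They expect that the exponent of the running time has to diverge as the correlation vanishes.

Evidence of hardness has come from low-degree polynomials. It points to Otter's constant for sparse graphs, but in dense models it applies only at vanishing correlation \cite{DDL}. We know of no earlier result that locates a constant noise threshold in the Gaussian model for a general class of algorithms.

For spiked matrices, lower bounds on the number of matrix--vector products were proved in \cite{SER}. Message passing is known to be optimal among first-order methods with a bounded number of Lipschitz iterations \cite{CMW}. Here the algorithm is arbitrary and makes almost $\sqrt N$ queries. As in the statistical query model \cite{FGRVX}, we allow the answers to carry a small adversarial error.

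Several of our tools are borrowed. Products of Hermite polynomials indexed by trees diagonalize the likelihood ratio in \cite{GMS}, and they describe first-order iterations in \cite{MW,JP}. The algorithm below combines them with the idea of \cite{DL} that many weak features can replace a few strong ones. Gaussian conditioning along adaptive directions is due to Bolthausen \cite{Bol}. The main new contribution is the lower bound.

\subsubsection*{Alignment from matrix--vector products: model and method}
Let $A$ and $H$ be independent $N\times N$ GOE matrices, with variance $1/N$ off the diagonal and $2/N$ on it. Let $\pi$ be an independent uniform permutation, and set $\Pi_{ij}=1$ if $i=\pi(j)$ and $\Pi_{ij}=0$ otherwise. For a fixed $\sigma>0$, put
\begin{equation}\label{eq:model}
B=\rho\,\Pi^T(A+\sigma H)\Pi,\qquad \rho=(1+\sigma^2)^{-1/2}.
\end{equation}
This is the model of \cite{GLM}, scaled so that $B$ is also a GOE matrix.

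We allow a fixed number $k\ge0$ of \emph{seeds}, which are extra vertices whose correspondence is known. Seed $s$ is described by its two vectors of edge weights,
\[
a_s\quad\text{and}\quad b_s=\rho\,\Pi^T(a_s+\sigma a_s'),
\]
where all $a_s,a'_s$ are independent $\mathcal N(0,I/N)$ vectors, independent of $(\pi,A,H)$. The main case is $k=0$.

\begin{definition}
An \emph{oracle of accuracy $\eta$} first hands out the vectors $a_s,b_s$, each up to a Euclidean error $\eta$. It then answers every query $(M,x)$, with $M\in\{A,B\}$ and $x\in\R^N$, by a vector $y$ such that $\|y-Mx\|\le\eta\|x\|$. Its answers may depend on the instance, on past queries and on private randomness. An \emph{algorithm} chooses its queries and its output $\hat\Pi$ as arbitrary measurable functions of past answers and of its own random coins.
\end{definition}

Our method is indexed by unlabeled rooted trees in which a leaf may be a seed. Formally, a \emph{tree} $\tau$ is a finite multiset of \emph{branches}. A branch is either a seed $s\in\{1,\dots,k\}$ or a symbol $[\tau']$, which stands for a tree $\tau'$ hanging from an edge. Sizes count edges: $|s|=1$, $|[\tau']|=|\tau'|+1$, and $|\tau|$ is the total size of the branches of $\tau$. The empty multiset is the tree $\emptyset$ of size $0$, and a tree with one branch is identified with that branch.

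Let $t_n$ be the number of trees of size $n$. Let $h_n$ be the $n$-th Hermite polynomial, of unit norm under the standard Gaussian law. If $\tau$ contains the branch $b$ exactly $n_b$ times, set
\[
f_\tau(x)=\prod_b h_{n_b}(x^b),
\]
where $x$ has one coordinate $x^b$ per branch.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm \emph{TREE}.} Let $K\ge1$ be the smallest integer with $t_K\rho^{2K+2}\ge\log^2N$. We build an array $\hat\xi$ with one row $\hat\xi_i$ per vertex and one column $\hat\xi^b$ per branch. Entries are clipped to $[-\log N,\log N]$ when they are created.
\begin{enumerate}
\item For each seed $s$, let $\hat\xi^s$ be $\sqrt N$ times the vector received for $a_s$.
\item For each tree $\tau$ with $|\tau|\le K$, by increasing size, query $A$ at $\hat f_\tau=(f_\tau(\hat\xi_i))_{i\le N}$. Let $\hat\xi^{[\tau]}$ be the answer, minus $\hat f_{\tau'}$ if $\tau=[\tau']$.
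\item Build $\hat\zeta$ in the same way from $B$ and the vectors $b_s$.
\item Join $i$ to $j$ if $\sum_{|\tau|=K}\hat\xi_i^{[\tau]}\hat\zeta_j^{[\tau]}\ge t_K\rho^{K+1}/2$. Greedily take a maximal matching of this bipartite graph, and extend it to a permutation.
\end{enumerate}}}

\section{Notations, main results and proof scheme}

\subsection{Notations}
\begin{itemize}
\item The overlap $\cL(\hat\Pi,\Pi)$ is the fraction of indices $j$ with $\hat\pi(j)=\pi(j)$. We write $\tB=\Pi B\Pi^T=\rho(A+\sigma H)$.
\item For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. ``W.h.p.'' means with probability tending to $1$. Constants may depend on $\sigma$, $k$ and $\epsilon$, but never on the algorithm.
\item We write $X\approx Y$ if there is a constant $c>0$ such that $\|X-Y\|\le N^{-c}$ w.h.p. This relation survives multiplication by a matrix whose norm is bounded w.h.p. Examples are $A$, $\tB$, and any $N\times n$ matrix with i.i.d.\ $\mathcal N(0,1/N)$ entries and $n\le N$.
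\item Let $\Theta(x)=\sum_\tau x^{|\tau|}$, let $\alpha_k$ be its radius of convergence, and set
\[
\sigma_k=\sqrt{1/\alpha_k-1}.
\]
Thus $\sigma\ge\sigma_k$ if and only if $\rho^2\le\alpha_k$. The number $\alpha_0\approx0.3383$ is Otter's constant \cite{Otter}.
\item Let $\cT_K$ be the set of trees of size at most $K$, and $\cB_K=\{1,\dots,k\}\cup\{[\tau]:\tau\in\cT_K\}$. Set $D_K=9^K|\cT_{K+1}|^2$.
\item Let $\mu_K$ be the law of $(x,y)\in\R^{\cB_K}\times\R^{\cB_K}$ under which the pairs $(x^b,y^b)$ are independent standard Gaussian pairs with correlation $\rho^{|b|}$. Both marginals equal the standard Gaussian law $\gamma$.
\item For an array $\xi\in\R^{N\times\cB_K}$, define the $N\times\cT_K$ matrices
\[
U(\xi)_{i,\tau}=N^{-1/2}f_\tau(\xi_i),\qquad G(\xi)_{i,\tau}=N^{-1/2}\xi_i^{[\tau]}.
\]
Define the $\cT_K\times\cT_K$ matrices $\Lambda=\mathrm{diag}(\rho^{|\tau|})$ and $S_{\tau,\tau'}=\one_{\tau=[\tau']}$.
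\end{itemize}

We use two standard Gaussian inequalities. Hypercontractivity \cite[Chapter 5]{Janson} states that the operator multiplying Hermite components of degree $d$ by $\kappa^d$, for $0<\kappa\le1$, is a contraction from $L^2$ to $L^{1+\kappa^{-2}}$. In particular, $\|f\|_4\le3^{d/2}\|f\|_2$ for polynomials of degree $d$. The Hanson--Wright inequality \cite{RV} states that, for a standard Gaussian vector $g$,
\[
\Pp(|g^TQg-\tr Q|>t)\le2\exp\big(-c\min\{t^2/\|Q\|_F^2,\ t/\|Q\|\}\big).
\]

\subsection{Main results, proof scheme}

\begin{theorem}[Zero-one law for matrix--vector methods]\label{thm:main}
Fix $\sigma>0$ and $k\ge0$.
\begin{itemize}
\item[$(i)$] If $\sigma<\sigma_k$, then TREE makes $(\log N)^{O(1)}$ queries and runs in time $N^2(\log N)^{O(1)}$. For every $c>0$ and every oracle of accuracy $N^{-c}$, including the exact one, $\cL(\hat\Pi,\Pi)\to1$ in $L^1$.
\item[$(ii)$] If $\sigma\ge\sigma_k$, then for every $\epsilon>0$ there are $c>0$ and an oracle of accuracy $N^{-c}$ with the following property. Every algorithm that makes at most $N^{1/2-\epsilon}$ queries to it satisfies $\cL(\hat\Pi,\Pi)\le N^{-1+\epsilon}$ w.h.p.
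\item[$(iii)$] For every $\sigma$, there is an algorithm with $O(\sqrt N\log N)$ queries such that $\cL(\hat\Pi,\Pi)\to1$ in $L^1$, for every $c>0$ and every oracle of accuracy $N^{-c}$.
\end{itemize}
Moreover $\sigma_0\approx1.398$, and $\sigma_k^2\sim k/\log k$ as $k\to\infty$.
\end{theorem}

The number of products needed thus jumps from polylogarithmic to almost $\sqrt N$ at $\sigma_k$, and the critical point lies on the hard side. Equivalently, at a large noise level $\sigma$, the number of seeds needed to stay polylogarithmic is $(1+o(1))\sigma^2\log\sigma^2$. This supports the prediction of \cite{DL} for algorithms that guess seeds and then iterate.

\begin{remark}[Scope]
The algorithm in $(ii)$ may use sparse or dense queries, nonlinear and discontinuous updates, and queries to $A$ that depend on answers about $B$. It may spend unlimited time between queries. The theorem does not cover entrywise nonlinear transformations of $A$ and $B$, or full matrix--matrix products. It therefore does not contradict the polynomial-time algorithm of \cite{DL}, whose enumeration of seeds reads all the columns of one matrix.

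Our proof needs the error $N^{-c}$. We do not know whether exact arithmetic can help when $\sigma\ge\sigma_k$. A guarantee obtained that way would have to fail under polynomially small errors in the products.
\end{remark}

The proof has two ingredients. The first says that the vectors computed by \emph{TREE} are close to exactly Gaussian arrays, even for trees of logarithmic size.

\begin{proposition}\label{prop:gauss}
Let $K\ge1$ satisfy $D_K\le N^{1/10}$. Using auxiliary randomness, one can construct arrays $\xi,\zeta\in\R^{N\times\cB_K}$ with the following properties. The rows $(\xi_i,\zeta_i)$ are i.i.d.\ with law $\mu_K$ and independent of $\pi$. The seed columns are $\xi^s=\sqrt Na_s$ and $\zeta^s=\sqrt N\,\Pi b_s$. Finally,
\[
A\,U(\xi)\approx G(\xi)+U(\xi)S^T,\qquad \tB\,U(\zeta)\approx G(\zeta)+U(\zeta)S^T .
\]
\end{proposition}

The second concerns a toy model, in which the observer sees only two lists of Gaussian vectors, one of them shuffled by $\pi$. Above the threshold, a small modification of the lists makes $\Pi$ act like a known low-rank matrix on every subspace of dimension $N^{1/2-\epsilon}$ that the observer can choose.

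\begin{proposition}\label{prop:toy}
Let $\sigma\ge\sigma_k$, $0<\epsilon<1/4$ and $L=N^{\epsilon/25}$. Let $K$ be the largest integer with $D_K\le L^{1/4}$. Let $\xi,\zeta$ have i.i.d.\ rows of law $\mu_K$, independent of $\pi$. There is a randomized, row-by-row modification $(\xi^\circ,\zeta^\circ)$ of $(\xi,\zeta)$ with the following properties. Let $\cF$ be generated by $\xi^\circ$, $\Pi^T\zeta^\circ$ and any family of variables independent of $(\pi,\xi^\circ,\zeta^\circ)$. Put $U_0=U(\xi^\circ)$ and $V_0=U(\Pi^T\zeta^\circ)$.
\begin{itemize}
\item[$(a)$] $U(\xi^\circ)\approx U(\xi)$ and $N^{-1/2}\xi^\circ\approx N^{-1/2}\xi$, and likewise for $\zeta$.
\item[$(b)$] $\Pp(\pi(j)=i\mid\cF)\le4L^{12}/N$ for all $i,j$.
\item[$(c)$] Let $X,Y$ be $\cF$-measurable matrices with $N$ rows and $O(N^{1/2-\epsilon})$ columns, whose norms are bounded w.h.p. Then
\[
X^T\Pi Y\approx X^TU_0\Lambda V_0^TY .
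\]
\end{itemize}
\end{proposition}

The oracle of Theorem~\ref{thm:main}$(ii)$ computes the two lists in advance. It then answers as if $A$ and $B$ were independent in every direction not spanned by tree features, so the algorithm learns nothing about $\pi$ beyond the lists. By Proposition~\ref{prop:toy}$(c)$, the algorithm never finds a pair of directions in which this pretence causes a noticeable error.

\paragraph*{Paper organization.} Section~\ref{sec:gauss} proves Proposition~\ref{prop:gauss}, and Section~\ref{sec:toy} proves Proposition~\ref{prop:toy}. Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}. Three auxiliary lemmas and part $(iii)$ of the theorem are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Behavior of the tree features of correlated matrices}\label{sec:gauss}

\subsection{Probing the two matrices in adaptive directions}
Let $\cG_0$ be a $\sigma$-field independent of $(A,H)$. It contains $\pi$, the seed vectors, and all coins used later by the algorithm and by the modification of Proposition~\ref{prop:toy}.

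At step $l=1,\dots,n$, choose a $\cG_{l-1}$-measurable vector $\bar w_l$, called a \emph{probe}. Let $w_1,w_2,\dots$ be the Gram--Schmidt orthonormalization of the probes. If a probe lies in the span of the earlier ones, take any measurable unit vector orthogonal to them. Let $P_l$ be the orthogonal projector onto the span of $w_1,\dots,w_l$. For $M\in\{A,H\}$, set
\[
z_l^M=(I-P_l)Mw_l+2^{-1/2}(w_l^TMw_l)\,w_l+P_{l-1}\nu_l^M,
\]
where the $\nu_l^M$ are fresh $\mathcal N(0,I/N)$ vectors. The \emph{innovations} of step $l$ are
\[
z_l=z_l^A,\qquad z_l'=\rho(z_l^A+\sigma z_l^H).
\]
The $\sigma$-field $\cG_l$ is generated by $\cG_{l-1}$, $z_l$ and $z_l'$. We write $\bar W,W,Z,Z'$ for the matrices with columns $\bar w_l,w_l,z_l,z'_l$.

\begin{lemma}\label{lem:probe}
Let $n=O(N^{1/2-\epsilon})$ be deterministic, with $\epsilon>0$.
\begin{itemize}
\item[$(a)$] The pair $(z_l,z_l')$ is independent of $\cG_{l-1}$. Its $N$ coordinate pairs are i.i.d.\ centered Gaussian, with variances $1/N$ and correlation $\rho$.
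\item[$(b)$] $AW\approx Z+WZ^TW$ and $\tB W\approx Z'+WZ'^TW$.
\item[$(c)$] If $\bar W^T\bar W\approx I$, then $W\approx\bar W$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:A}. We use part $(b)$ in the following form. Split the columns of $W$ and $Z$ in the same way, as $(W_1,W_2)$ and $(Z_1,Z_2)$. Then $AW_1\approx Z_1+W_1Z_1^TW_1+W_2Z_2^TW_1$, so
\begin{equation}\label{eq:split}
X\approx W_1,\quad Y\approx Z_1,\quad Z_2^TX\approx0\qquad\Longrightarrow\qquad AX\approx Y+XY^TX .
\end{equation}
The relations in $(b)$ are preserved when $W,Z,Z'$ are multiplied on the right by an orthogonal matrix $O$. Hence \eqref{eq:split} also holds with $(A,W,Z)$ replaced by $(\tB,WO,Z'O)$.

\subsection{Gaussian representation of the tree features}\label{sec:construction}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Start from the prescribed seed columns, and go through the trees $\tau\in\cT_K$ by increasing size. The branches of $\tau$ have already been treated, so the vectors
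\[
u_\tau=N^{-1/2}(f_\tau(\xi_i))_{i\le N},\qquad v_\tau=N^{-1/2}(f_\tau(\zeta_i))_{i\le N}
\]
are available. Put $c_\tau=\rho^{|\tau|}$ and $s_\tau=(1-c_\tau^2)^{1/2}$. Use the two probes
\[
\bar w_{\tau,1}=u_\tau,\qquad \bar w_{\tau,2}=(v_\tau-c_\tau u_\tau)/s_\tau,
\]
and define
\begin{equation}\label{eq:defxi}
\xi^{[\tau]}=\sqrt N\,z_{\tau,1},\qquad \zeta^{[\tau]}=\sqrt N\,(c_\tau z'_{\tau,1}+s_\tau z'_{\tau,2}).
\end{equation}
For $\tau=\emptyset$ we have $u_\tau=v_\tau$ and $s_\tau=0$, and we omit the second probe. For all other trees $s_\tau\ge(1-\rho^2)^{1/2}$.

By Lemma~\ref{lem:probe}$(a)$, the innovations of different steps are independent of each other and of $\cG_0$. The two columns in \eqref{eq:defxi} have correlation $\rho c_\tau=\rho^{|[\tau]|}$. So the rows $(\xi_i,\zeta_i)$ are i.i.d.\ with law $\mu_K$, independently of $\pi$.

Each of the $O(|\cT_K|)$ vectors $u_\tau,v_\tau,z_l,z'_l$ is obtained by applying a polynomial to i.i.d.\ Gaussian rows and dividing by $\sqrt N$. These polynomials have degree at most $K$ and unit $L^2$ norm. By hypercontractivity, every inner product between two such vectors has variance at most $9^K/N$. The expected squared Frobenius distance between their Gram matrix and its mean is therefore $O(D_K/N)$.

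The $f_\tau$ are orthonormal under $\gamma$. Also $\E f_\tau(\xi_i)f_{\tau'}(\zeta_i)=c_\tau\one_{\tau=\tau'}$, and $f_{[\tau']}(x)=x^{[\tau']}$. It follows that
\begin{equation}\label{eq:gram}
\bar W^T\bar W\approx I,\qquad U(\xi)^TU(\xi)\approx I,\qquad U(\xi)^TG(\xi)\approx S,
\end{equation}
and the last two relations also hold for $\zeta$. In particular $W\approx\bar W$.

Let $W_1,Z_1$ consist of the columns indexed by $(\tau,1)$. Then $W_1\approx U(\xi)$ and $Z_1=G(\xi)$. The remaining columns $z_{\tau,2}$ are independent of $\xi$, so $Z_2^TU(\xi)\approx0$. Now \eqref{eq:split} and \eqref{eq:gram} give the claim for $A$.

For $\tB$, let $O$ act on each pair of columns $(\tau,1),(\tau,2)$ as the rotation $\left(\begin{smallmatrix}c_\tau&-s_\tau\\ s_\tau&c_\tau\end{smallmatrix}\right)$, and as the identity on the column of $\emptyset$. In each pair, the first column of $\bar WO$ is $v_\tau$. The first column of $Z'O$ is $\zeta^{[\tau]}/\sqrt N$, and its second column is independent of $\zeta$. The same argument applies.
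\end{proof}

\section{Definition and analysis of a toy model}\label{sec:toy}

This section proves Proposition~\ref{prop:toy}. We need the following facts on trees, which are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:trees}
We have $0<\alpha_k\le1/e$ and $\Theta(\alpha_k)<\infty$. As $k\to\infty$, $\alpha_k\sim(\log k)/k$. If $x>\alpha_k$, then $t_Kx^{K+1}\ge\log^2N$ for some $K=O(\log\log N)$.
\end{lemma}

Since $\alpha_k>0$, the quantity $D_K$ grows at most exponentially. The integer $K$ of Proposition~\ref{prop:toy} is therefore at least a constant multiple of $\log N$, and $\rho^K\le N^{-c}$ for some $c>0$.

\subsection{Removing the extreme pairs}
Matching the lists $\xi$ and $\Pi^T\zeta$ is an instance of Gaussian database alignment \cite{DCK}. By Mehler's formula, the density of $\mu_K$ with respect to $\gamma\otimes\gamma$ is
\[
m(x,y)=\prod_{b\in\cB_K}\sum_{n\ge0}\rho^{n|b|}h_n(x^b)h_n(y^b)=\sum_\tau\rho^{|\tau|}f_\tau(x)f_\tau(y).
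\]
The last sum runs over all trees whose branches lie in $\cB_K$. Let $m_K$ be its part with $|\tau|\le K$. Below, $\|\cdot\|_p$ denotes the norm in $L^p(\gamma\otimes\gamma)$ or $L^p(\gamma)$.

The assumption $\rho^2\le\alpha_k$ enters through the bound $\|m\|_2^2\le\Theta(\rho^2)<\infty$ and the following refinement of it. Let $m'$ be the Mehler density with correlations $\frac32\rho^{|b|}$. Hypercontractivity with $\kappa^2=2/3$ gives
\[
\|m\|_{5/2}^2\le\|m'\|_2^2=\prod_{b\in\cB_K}\big(1-\tfrac94\rho^{2|b|}\big)^{-1}=O(1),
\]
because $\frac94\rho^2\le\frac9{4e}<1$ and $\sum_b\rho^{2|b|}\le\Theta(\rho^2)$.

A few rows have very large values of $m$, and those could be matched by inspection. We remove them. Put
\[
m_1=(1-1/L)\min(m,L^4),\qquad r(x)=\int(m-m_1)(x,y)\,\gamma(dy),\qquad p=\int r\,d\gamma .
\]
We have $m/L\le m-m_1\le m/L+m\one_{m>L^4}$ and $m^2\one_{m>L^4}\le L^{-2}m^{5/2}$. Hence
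\[
\|m-m_1\|_2=O(1/L),\qquad 1/L\le r\le1,\qquad 1/L\le p\le\|r\|_2=O(1/L).
\]
Independently for each $i$, keep $(\xi_i,\zeta_i)$ with probability $(m_1/m)(\xi_i,\zeta_i)$. Otherwise replace it by two independent samples with density $r/p$ relative to $\gamma$. The resulting pairs $(\xi_i^\circ,\zeta_i^\circ)$ are i.i.d.\ with density
\[
m^\circ(x,y)=m_1(x,y)+r(x)r(y)/p .
\]
Both marginals are still $\gamma$. The last term has $L^2$ norm $\|r\|_2^2/p=O(1/L)$, so
\begin{equation}\label{eq:mcirc}
L^{-2}\le m^\circ\le2L^4,\qquad\|m^\circ-m\|_2=O(1/L).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:toy}$(a)$]
Each row is replaced with probability $p$. By Cauchy--Schwarz and hypercontractivity,
\[
\E\|U(\xi^\circ)-U(\xi)\|_F^2\le4\cdot3^K|\cT_K|\sqrt p=O(L^{-1/4}).
\]
The other three statements follow in the same way.
\end{proof}

\subsection{The posterior distribution of the permutation}
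Define the $\cF$-measurable matrix
\[
q_{ij}=N^{-1}m^\circ\big(\xi_i^\circ,(\Pi^T\zeta^\circ)_j\big).
\]
Given $\pi$, the two observed lists have density $\prod_jNq_{\pi(j)j}$ with respect to a product of copies of $\gamma$. The posterior law of $\pi$ is thus proportional to $\prod_jq_{\pi(j)j}$.

\begin{proof}[Proof of Proposition~\ref{prop:toy}$(b)$]
Exchanging the values $i$ and $i'$ is a bijection from $\{\pi(j)=i\}$ to $\{\pi(j)=i'\}$. It changes two factors of the posterior weight, each by a ratio of at most $2L^6$. So $\Pp(\pi(j)=i\mid\cF)\le4L^{12}\,\Pp(\pi(j)=i'\mid\cF)$. Now average over $i'$.
\end{proof}

Part $(c)$ follows from two lemmas. The first identifies $q$, and the second compares $\Pi$ with $q$.

\begin{lemma}\label{lem:q}
$q\approx U_0\Lambda V_0^T$.
\end{lemma}

\begin{proof}
Let $\psi=m^\circ-m_K$. Up to a permutation of its columns, $q-U_0\Lambda V_0^T$ is the matrix $R$ with entries $\psi(\xi_i^\circ,\zeta_j^\circ)/N$. As an integral operator on $L^2(\gamma)$, the kernel $\psi$ has Hilbert--Schmidt norm $O(1)$. By \eqref{eq:mcirc}, its operator norm is at most $\rho^{K+1}+O(1/L)$.

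Expand $\E\tr(RR^T)^2$ as an average over four row indices. When the indices are distinct, the corresponding term equals $\tr(\psi\psi^*)^2$, which is $O(\rho^{2K}+L^{-2})$. The other terms form a fraction at most $6/N$. By H\"older's inequality and \eqref{eq:mcirc}, each of them is at most $2L^4\|\psi\|_4^4$. Since $\|\psi\|_4\le2L^4+3^K|\cT_K|=O(L^4)$, we obtain
\[
\E\|R\|^4=O\big(\rho^{2K}+L^{-2}+L^{20}/N\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\phi$ be an $\cF$-measurable $N\times N$ matrix with entries in $[-1,1]$. Then w.h.p.
\[
|\langle\phi,\Pi-q\rangle|\le\sum_{i,j}q_{ij}\phi_{ij}^2+O(L^4\log N).
\]
\end{lemma}

The proof uses a consequence of Br\`egman's bound on permanents, derived in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:per}
If the entries of an $N\times N$ matrix $Q$ lie in $[0,M]$, then
\[
\frac{\per Q}{N!}\le\exp\Big(\frac1N\sum_{i,j}Q_{ij}-N+M(2+\log N)\Big).
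\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\E_0$ denote expectation when all the observed rows are independent with law $\gamma$. Put $Q_{ij}=Nq_{ij}e^{\phi_{ij}}\le6L^4$. Averaging the conditional density over $\pi$ and applying Lemma~\ref{lem:per}, we get
\[
\E\exp\Big(\langle\phi,\Pi\rangle+N-\sum_{i,j} q_{ij}e^{\phi_{ij}}\Big)
=\E_0\Big[\frac{\per Q}{N!}\,e^{N-\frac1N\sum Q_{ij}}\Big]\le e^{6L^4(2+\log N)}.
\]
By Markov's inequality, w.h.p.
\[
\langle\phi,\Pi\rangle\le\sum_{i,j} q_{ij}(e^{\phi_{ij}}-1)+\Big(\sum_{i,j} q_{ij}-N\Big)+O(L^4\log N).
\]
The middle term equals $N^{-1}\sum_{i,i'}(m^\circ(\xi^\circ_i,\zeta^\circ_{i'})-1)$. The terms with $i=i'$ contribute $O(L^4)$. Each other term has conditional mean zero given either of its two rows, so terms with different sets $\{i,i'\}$ are uncorrelated. Their total contribution therefore has second moment $O(L^8)$. Thus the middle term is $O(L^4\log N)$ w.h.p. Conclude by using $e^x-1\le x+x^2$ on $[-1,1]$, and by applying the same bound to $-\phi$.
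\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toy}$(c)$]
By Lemma~\ref{lem:q}, it is enough to show that $X^T(\Pi-q)Y\approx0$. We may assume that $\|X\|$ and $\|Y\|$ are bounded surely, by setting both matrices to zero on an event of vanishing probability. Let $n=O(N^{1/2-\epsilon})$ bound their numbers of columns, and let $\lambda=N^{-\epsilon/4}$.

Let $I$ and $J$ be the sets of rows of $X$ and $Y$ with norm larger than $\lambda$. Then $|I|,|J|=O(n/\lambda^2)=O(N^{1/2-\epsilon/2})$. By part $(b)$, the probability that $\Pi$ has a nonzero entry in $I\times J$ is $O(L^{12}N^{-\epsilon})=o(1)$. The block of $q$ on $I\times J$ has norm at most $2L^4\sqrt{|I||J|}/N$. Writing $X_i,Y_j$ for the rows, viewed as column vectors, it remains to bound
\[
\Delta=\sum_{(i,j)\notin I\times J}(\Pi-q)_{ij}\,X_iY_j^T .
\]

Let $\Gamma$ be an independent matrix of standard Gaussians with the shape of $\Delta$, and add it to the generators of $\cF$. Put
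\[
\phi_{ij}=\frac{X_i^T\Gamma Y_j}{\lambda\log N}\,\one_{(i,j)\notin I\times J}.
\]
Outside $I\times J$ we have $\|X_i\|\|Y_j\|=O(\lambda)$, so w.h.p.\ all $|\phi_{ij}|\le1$. On the complementary event, replace $\phi$ by $0$. Also $\|X\Gamma Y^T\|_F^2=O(\|\Gamma\|_F^2)=O(n^2)$ w.h.p. This gives
\[
\sum_{i,j} q_{ij}\phi_{ij}^2=O\big(L^4n^2/(N\lambda^2)\big)=O(L^4).
\]
Lemma~\ref{lem:linear} now yields $|\langle\Gamma,\Delta\rangle|=O(L^4\lambda\log^2N)$ w.h.p.

Given $\Delta$, the variable $\langle\Gamma,\Delta\rangle$ is centered Gaussian with variance $\|\Delta\|_F^2$. So w.h.p.\ its absolute value is at least $\|\Delta\|_F/\log N$. Hence $\|\Delta\|_F=O(N^{-0.09\epsilon}\log^3N)$ w.h.p.
\end{proof}

\section{Analysis of matrix--vector methods for matrix alignment}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The asymptotics of $\sigma_k$ follow from Lemma~\ref{lem:trees}. Part $(iii)$ is proved in Appendix~\ref{app:B}.

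\medskip
\noindent\underline{Case $(i)$.} By Lemma~\ref{lem:trees} with $x=\rho^2$, the integer $K$ used by \emph{TREE} is $O(\log\log N)$. Hence $|\cT_K|=(\log N)^{O(1)}$, which gives the bounds on queries and running time.

Let $\xi,\zeta$ be given by Proposition~\ref{prop:gauss}. W.h.p.\ all their entries lie in $[-\log N,\log N]$, so clipping can only bring $\hat\xi$ closer to $\xi$. Each $f_\tau$ with $\tau\in\cT_K$ depends on at most $K$ coordinates. We have $|h_n(x)|\le(|x|+\sqrt n)^n$ and $h_n'=\sqrt n\,h_{n-1}$. So $f_\tau$ and its partial derivatives are at most $(2\log N)^K$ in absolute value when all coordinates lie in $[-\log N,\log N]$. Put $M=K(2\log N)^K$ and
\[
e_n=\max_{|b|\le n}N^{-1/2}\|\hat\xi^b-\xi^b\|,\qquad e_0=0 .
\]
Then $\|\hat f_\tau-(f_\tau(\xi_i))_i\|\le Me_{|\tau|}\sqrt N$ and $\|\hat f_\tau\|\le M\sqrt N$.

Column $\tau$ of the relation in Proposition~\ref{prop:gauss} is step 2 of \emph{TREE} applied to $\xi$. Since $\|A\|\le3$ w.h.p., there is $c'>0$ such that w.h.p.
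\[
e_{n+1}\le4Me_n+2MN^{-c'}\qquad(0\le n\le K).
\]
Thus $e_{K+1}\le(6M)^{K+1}N^{-c'}\le N^{-c'/2}$ for large $N$, because $\log\big((6M)^{K+1}\big)=O((\log\log N)^3)$. The same bound holds for the distance between $\hat\zeta$ and $\Pi^T\zeta$.

Call a row of $\hat\xi$ or $\hat\zeta$ \emph{good} if all its entries are within $N^{-c'/4}$ of their targets. At most $2|\cB_K|N^{1-c'/2}=o(N)$ rows are not good. Between good rows, the score of step 4 differs by $o(1)$ from the ideal score
\[
\sum_{|\tau|=K}\xi_i^{[\tau]}\zeta_{\pi(j)}^{[\tau]}.
\]
This sum has mean $t_K\rho^{K+1}$ if $i=\pi(j)$, and mean $0$ otherwise. By Hanson--Wright, it deviates from its mean by more than $t_K\rho^{K+1}/4$ with probability at most $2\exp(-\Omega(\log^2N))$.

W.h.p., two good rows are therefore joined if and only if they form a true pair. A maximal matching can miss such a pair only by matching one of its endpoints to a row that is not good. Hence all but $o(N)$ vertices are matched correctly w.h.p. Since $\cL$ is bounded, the convergence holds in $L^1$.

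\medskip
\noindent\underline{Case $(ii)$.} We may assume $\epsilon<1/4$. Let $T=\lfloor N^{1/2-\epsilon}\rfloor$, and take $L$ and $K$ as in Proposition~\ref{prop:toy}. By inserting zero queries, we may assume that queries alternate between $A$ and $B$, with exactly $T$ of each kind.

\smallskip
\textbf{Step 1: the oracle.} Before any query, the oracle makes the probes of Section~\ref{sec:construction} and obtains $\xi,\zeta$. It modifies them into $\xi^\circ,\zeta^\circ$ and sets
\[
U_0=U(\xi^\circ),\quad G_0=G(\xi^\circ),\quad V_0=U(\Pi^T\zeta^\circ),\quad G_0'=G(\Pi^T\zeta^\circ).
\]
As seed vectors, it proposes the seed columns of $N^{-1/2}\xi^\circ$ and $N^{-1/2}\Pi^T\zeta^\circ$.

On the $t$-th query $x$ to $A$, it picks a unit vector $u_t$ orthogonal to the columns of $U_{t-1}$, such that $x$ lies in the column span of $U_t=(U_{t-1},u_t)$. This choice is a fixed function of $x$ and $U_{t-1}$. The oracle makes one more probe, at $u_t$, and lets $g_t$ be the innovation $z$ of that step. With $G_t=(G_{t-1},g_t)$, it proposes the answer
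\begin{equation}\label{eq:answer}
(G_tU_t^T+U_tG_t^T)\,x .
\end{equation}

On the $t$-th query $x$ to $B$, it picks $v_t$ in the same way from $x$ and $V_{t-1}$. It probes at $\Pi v_t$ and sets $g_t'=\Pi^Tz'$, where $z'$ is the second innovation of that step. With $V_t=(V_{t-1},v_t)$ and $G'_t=(G'_{t-1},g'_t)$, it proposes $(G'_tV_t^T+V_tG_t'^T)x$.

If a proposal violates the accuracy $N^{-c}$, the oracle gives exact answers from then on. It is therefore a valid oracle, and it does not depend on the algorithm. We analyze the run in which all proposals are used, and we show that w.h.p.\ none of them violates the accuracy, provided $c$ is small enough. Write
\[
U_T=(U_0,U_*),\quad G_T=(G_0,G_*),\quad V_T=(V_0,V_*),\quad G'_T=(G'_0,G'_*).
\]
The total number of probes is $n=O(N^{1/2-\epsilon})$, so Lemma~\ref{lem:probe} applies to the whole sequence.

\smallskip
\textbf{Step 2: what the algorithm sees.} By Lemma~\ref{lem:probe}$(a)$, each $g_t$ and each $g'_t$ is an $\mathcal N(0,I/N)$ vector independent of the past, which includes $\pi$. So $G_*$, $G_*'$ and the coins of the algorithm are jointly independent of $(\pi,\xi^\circ,\zeta^\circ)$. Let $\cF$ be generated by them together with $\xi^\circ$ and $\Pi^T\zeta^\circ$. All queries, all proposals and the output are $\cF$-measurable.

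By \eqref{eq:gram} and Proposition~\ref{prop:toy}$(a)$, we have $U_T^TU_T\approx I$ and $V_T^TV_T\approx I$. The matrices $G_T$ and $G'_T$ have bounded norm w.h.p. Proposition~\ref{prop:toy}$(c)$ gives
\begin{equation}\label{eq:key}
X^T\Pi Y\approx X^TU_0\Lambda V_0^TY\qquad\text{for }X\in\{U_T,G_T\},\ Y\in\{V_T,G'_T\}.
\end{equation}

\smallskip
\textbf{Step 3: the probes are almost orthonormal.} By construction, $U_*^TU_0=0$ and $V_*^TV_0=0$. So \eqref{eq:key} gives
\[
U_*^T\Pi V_T\approx0,\qquad U_T^T\Pi V_*\approx0 .
\]
Recall that $U_0\approx U(\xi)$ and $\Pi V_0\approx U(\zeta)$, and that the initial probes are combinations of $u_\tau,v_\tau$ with bounded coefficients. Hence the later probes $(U_*,\Pi V_*)$ are almost orthonormal and almost orthogonal to the initial ones. Together with \eqref{eq:gram}, this shows $\bar W^T\bar W\approx I$ for the full sequence, so $W\approx\bar W$.

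Let $W_1,Z_1$ consist of the columns indexed by $(\tau,1)$ and by the queries to $A$. Then $W_1\approx U_T$ and $Z_1\approx G_T$. In order to apply \eqref{eq:split}, we need $Z_2^TU_T\approx0$.

\smallskip
\textbf{Step 4: the queries to $A$ miss the other innovations.} The columns of $Z_2$ are the vectors $z_{\tau,2}$ and the innovations $z$ of the queries to $B$. By \eqref{eq:defxi} and Gaussian regression,
\[
z_{\tau,2}=\frac{\rho s_\tau}{1-\rho^2c_\tau^2}\cdot\frac{\zeta^{[\tau]}-\rho c_\tau\xi^{[\tau]}}{\sqrt N}+z^\perp_\tau,
\qquad
z=\rho\,\Pi g'_t+z_t^\perp .
\]
The residual vectors $z^\perp$ have independent centered Gaussian entries of variance at most $1/N$. They are jointly independent of $\cG_0$, $\xi$, $\zeta$, $G_*$ and $G'_*$, hence of $\cF$. Their contribution to $Z_2^TU_T$ has expected squared Frobenius norm $O(n^2/N)$.

The regression coefficients are bounded. By Proposition~\ref{prop:toy}$(a)$, it remains to prove
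\begin{equation}\label{eq:miss}
U_T^T\Pi G'_*\approx0,\qquad U_T^T(\Pi G_0'-\rho\,G_0\Lambda)\approx0 .
\end{equation}
Since $G'_*$ is independent of $V_0$, we have $V_0^TG'_*\approx0$. The first relation then follows from \eqref{eq:key}.

For the second relation, \eqref{eq:gram} gives $V_0^TG_0'\approx S$, so \eqref{eq:key} gives $U_T^T\Pi G'_0\approx U_T^TU_0\Lambda S$. If $|\tau|<K$, column $[\tau]$ of $U_0$ equals column $\tau$ of $G_0$. Column $\tau$ of $U_0\Lambda S$ is then exactly column $\tau$ of $\rho\,G_0\Lambda$. If $|\tau|=K$, column $\tau$ of $U_0\Lambda S$ is zero. Therefore
\[
\|U_0\Lambda S-\rho\,G_0\Lambda\|\le\rho^{K+1}\|G_0\|,
\]
which proves \eqref{eq:miss}.

\smallskip
\textbf{Step 5: the proposals are accurate.} From \eqref{eq:split} and $U_T^TU_T\approx I$, we obtain
\[
AU_T\approx(G_TU_T^T+U_TG_T^T)\,U_T .
\]
W.h.p., every query $x$ to $A$ can be written $x=U_t\beta$ with $\|\beta\|\le2\|x\|$, where $t$ is its round. For $t'>t$ we have $u_{t'}^Tx=0$. So $(G_TU_T^T+U_TG_T^T)x$ differs from the proposal \eqref{eq:answer} by $\sum_{t'>t}u_{t'}g_{t'}^Tx$. The squared norm of this vector is at most
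\[
\|\beta\|^2\sum_{t'\le T}\|U_{t'-1}^Tg_{t'}\|^2 .
\]
The last sum does not depend on $t$. Its mean is $O(n^2/N)$, because $g_{t'}$ is independent of $U_{t'-1}$. Hence, for some $c>0$, w.h.p.\ all proposals for $A$ have accuracy $N^{-c}$.

For $B$, rotate the initial columns by the matrix $O$ of Section~\ref{sec:construction}. Let $W_1,Z_1$ be the columns of $WO,Z'O$ indexed by $(\tau,1)$ and by the queries to $B$. Then $W_1\approx\Pi V_T$ and $Z_1\approx\Pi G'_T$. The remaining columns of $Z'O$ are $-s_\tau z'_{\tau,1}+c_\tau z'_{\tau,2}$ and the innovations $z'$ of the queries to $A$. Up to sign, they satisfy the regression formulas of Step 4 with $\xi,\zeta$ exchanged and $g_t$ in place of $\Pi g'_t$. Steps 4 and 5 therefore apply with the two sides exchanged, using \eqref{eq:key} for $X=G_T$ and $Y=V_T$.

The proposed seed vectors are accurate by Proposition~\ref{prop:toy}$(a)$.

\smallskip
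\textbf{Step 6: conclusion.} W.h.p.\ the true run coincides with the run that uses all proposals. In the latter, $\hat\Pi$ is $\cF$-measurable, so Proposition~\ref{prop:toy}$(b)$ gives
\[
\E\,\cL(\hat\Pi,\Pi)\le4L^{12}/N=4N^{-1+0.48\epsilon}.
\]
Markov's inequality completes the proof.
\end{proof}

\appendix

\section{Additional proofs for Sections~\ref{sec:gauss} and~\ref{sec:toy}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:probe}}
We show by induction that, given $\cG_{l-1}$, the compressions of $A$ and $H$ to the range of $I-P_{l-1}$ are independent GOE matrices on that subspace, with the same entry variances as before. By rotation invariance, the column of such a matrix in direction $w_l$ is independent of its compression to the range of $I-P_l$. The coordinates of this column are independent, with variance $2/N$ along $w_l$ and $1/N$ in the other directions. The term $P_{l-1}\nu_l^M$ supplies the missing coordinates. This proves the induction step and part $(a)$.

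For $j<l$, symmetry gives $w_j^TAw_l=\langle z_j,w_l\rangle$. Hence
\[
Aw_l=(I-P_l)z_l+\sqrt2\,\langle w_l,z_l\rangle w_l+\sum_{j<l}\langle z_j,w_l\rangle w_j .
\]
It follows that $AW-Z-WZ^TW=WE$, where $E$ is symmetric with entries
\[
E_{jl}=-\langle w_j,z_l\rangle\quad(j<l),\qquad E_{ll}=(\sqrt2-2)\langle w_l,z_l\rangle .
\]
For $j\le l$, the variable $\langle w_j,z_l\rangle$ has law $\mathcal N(0,1/N)$. So $\E\|E\|_F^2\le n^2/N$. The same computation applies to $\tB$ and $Z'$, which proves $(b)$.

For $(c)$, write $\bar W^T\bar W=I+F$ and suppose $\|F\|\le1/2$. For $t\in[0,1]$, let $R_t$ be the upper triangular Cholesky factor of $I+tF$. Then $\bar W=WR_1$ and $\|R_t\|,\|R_t^{-1}\|\le2$. Differentiating $R_t^TR_t=I+tF$ shows that $\dot R_tR_t^{-1}$ is the strict upper part plus half the diagonal of $R_t^{-T}FR_t^{-1}$. Triangular truncation of an $n\times n$ matrix increases its operator norm by a factor $O(\log(2n))$ \cite{KP}. Hence $\|W-\bar W\|=\|R_1-I\|=O(\|F\|\log N)$. \qed

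\subsection{Proof of Lemma~\ref{lem:trees}}
A tree is a multiset of branches, so for $0<x<1$,
\[
\Theta(x)=(1-x)^{-k}\prod_\tau(1-x^{|\tau|+1})^{-1}.
\]
Let $x_j\in(0,1)$ solve $x(1-x)^{-j}=1/e$. If $\Theta(x)<\infty$, then $\Theta(x)\ge(1-x)^{-k}e^{x\Theta(x)}$. Since $ye^{-y}\le1/e$, this forces $x(1-x)^{-k}\le1/e$. Thus $\alpha_k\le x_k\le1/e$. The same inequality gives $\Theta(x)\ge x^2\Theta(x)^2/2$, so $\Theta(x)\le2/x^2$ for $x<\alpha_k$.

Conversely, let $x\le x_{k+1}$ and $y_n=\frac{x}{1-x}\sum_{|\tau|\le n}x^{|\tau|}$. We have $(1-y)^{-1}\le e^{y/(1-x)}$ for $0\le y\le x$. It follows that
\[
y_{n+1}\le x(1-x)^{-k-1}e^{y_n}\le e^{y_n-1}.
\]
As $y_0\le1$, all $y_n$ are at most $1$. Hence $x_{k+1}\le\alpha_k\le x_k$. This gives $\alpha_k>0$ and $\alpha_k\sim(\log k)/k$. By monotone convergence, $\Theta(\alpha_k)\le2/\alpha_k^2$.

Finally, let $x>\alpha_k$. There is $n_0$ with $t_{n_0}x^{n_0+1}>1$. For trees $\tau,\tau'$ of size $n$, add the branch $[\tau']$ to $\tau$. The new branch is the unique largest one, so this map is injective and $t_{2n+1}\ge t_n^2$. Along the sequence $n_{j+1}=2n_j+1$, we get $t_{n_j}x^{n_j+1}\ge(t_{n_0}x^{n_0+1})^{2^j}$. This exceeds $\log^2N$ for some $n_j=O(\log\log N)$. \qed

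\subsection{Proof of Lemma~\ref{lem:per}}
Br\`egman's theorem \cite{Bregman} states that a $0/1$ matrix with positive row sums $d_i$ has permanent at most $\prod_i(d_i!)^{1/d_i}$. By Stirling's bound, $(d!)^{1/d}\le(d+2+\log N)/e$ for $1\le d\le N$. So the permanent is at most $\prod_i(d_i+2+\log N)/e$, and this also holds if some row is zero.

Apply this to a random matrix with independent Bernoulli entries of means $Q_{ij}/M$. The permanent is multilinear and the rows are independent, so taking expectations gives
\[
\per Q\le\prod_i\frac1e\Big(\sum_jQ_{ij}+M(2+\log N)\Big).
\]
Divide by $N!\ge(N/e)^N$ and use $y\le e^{y-1}$ in each factor. \qed

\section{Additional proof for Section~\ref{sec:main}}\label{app:B}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(iii)$]
Let $T=\lceil2\sqrt N\log N\rceil$ and $\ell=\lceil\log^2N\rceil$. Query the first $T$ columns of $A$ and of $B$. The number of $j\le T$ with $\pi(j)\le T$ is hypergeometric with mean at least $4\log^2N$, so w.h.p.\ it is at least $\ell$.

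For distinct indices $i_1,\dots,i_\ell\le T$, distinct indices $j_1,\dots,j_\ell\le T$ and a permutation matrix $P$, let
\[
\Phi=\sum_{a=1}^\ell\langle Ae_{i_a},PBe_{j_a}\rangle ,
\]
where $e_i$ denotes the $i$-th basis vector. The algorithm maximizes $\Phi$, computed from the oracle's answers, and returns the optimal $P$. W.h.p.\ the oracle's errors change $\Phi$ by $O(\ell N^{-c})$, uniformly over all choices.

Given $\pi$, we have $\E\Phi\le\rho\ell\,(\cL(P,\Pi)+1/N)$. If $P=\Pi$ and $i_a=\pi(j_a)$ for all $a$, then $\E\Phi\ge\rho\ell$. In the standard Gaussian variables underlying $(A,H)$, $\Phi$ is a quadratic form with operator norm $O(1/N)$ and Frobenius norm $O(\sqrt{\ell/N})$. There are at most $N^{2\ell}N!$ choices. By Hanson--Wright and a union bound, w.h.p.\ $|\Phi-\E\Phi|=O(\sqrt{\ell\log N})$ for all of them. Hence the maximizer satisfies $\cL(P,\Pi)\ge1-O(1/\sqrt{\log N})$ w.h.p.
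\end{proof}

\end{document}
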